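\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\title{Shock waves in the dissipative Toda lattice\\ at arbitrary friction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the steady shock wave (SW) separating two domains of different
density in the Toda lattice with inner friction, and in other chains with a
convex force law. Such waves are known from continuum approximations and
simulations, but have been constructed rigorously only for very strong
friction. Working with the discrete equations, we prove that a SW exists for
every positive friction coefficient and every jump of the density. We give an
explicit friction above which a monotone SW exists, and for sufficiently weak
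shocks in the Toda lattice we find the exact critical friction below which none
does. Finally, we prove that a monotone SW of any height is nonlinearly
asymptotically stable against small perturbations with zero total momentum.
\end{abstract}

\section{Introduction}

Anharmonic chains are the simplest models for the passage of a strong
compression through a solid. In the conservative Toda lattice (TL)
\cite{Toda} a compression does not form a steady step, but develops an
expanding zone of oscillations \cite{VDO}. Steady steps in conservative chains
require a force law with an inflection point \cite{HR}.

This work concerns the steady shock wave (SW) that becomes possible when
friction acts between neighboring particles. Hietarinta, Kuusela and Malomed
\cite{HKM} studied it in the TL. They obtained its velocity in the continuum
approximation, and their simulations showed a stable wave with this velocity
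even in a strongly discrete regime. Aubry and Proville \cite{AP} showed that
the velocity formula is exact on the lattice, provided that the wave exists.
The passage from oscillatory to monotone profiles has been studied numerically
and by formal expansions \cite{AP,HN,James}. Its continuum counterpart is known
rigorously for the Korteweg--de Vries--Burgers equation \cite{BS}.

The closest earlier result is that of Herrmann, James and Matthies \cite{HJM}.
They applied the implicit function theorem at the continuum limit. For friction
above an unspecified large threshold they obtained a monotone SW, unique near
the continuum profile, together with its decay rates. To our knowledge,
existence at moderate or weak friction has remained open, and no stability
theorem has been available at any friction.

Let $x_n$ be the displacement of the $n$th particle and $u_n=x_{n-1}-x_n$ the
compression of the $n$th bond. The lattice with inner friction $\gamma>0$ obeys
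\begin{equation}
\ddot x_n=F(u_n)-F(u_{n+1})+\gamma(\dot u_n-\dot u_{n+1}),
\label{E:x}
\end{equation}
and hence, with $\Delta f_n=f_{n+1}-2f_n+f_{n-1}$,
\begin{equation}
\ddot u_n=\Delta\left[F(u_n)+\gamma\dot u_n\right].
\label{E:u}
\end{equation}
The TL has $F(u)=e^u$, and $u_n=-r_n$ in the notation of \cite{HKM}. Since the
lattice can be reflected, we put the denser phase on the left. Fix $u_->u_+$
and let $d=u_--u_+$. A SW is a solution
\begin{equation}
u_n(t)=u_++d\,U(z),\quad z=n-Vt,\quad U(-\infty)=1,\quad U(+\infty)=0,
\label{E:sw}
\end{equation}
with $U\in C^2(\R)$. Throughout, $F\in C^1(\R)$ is convex, is not affine on
$[u_+,u_-]$, and satisfies $F(u_-)>F(u_+)$. This includes the TL, the Hertz law
$F(u)=\max(u,0)^{3/2}$ with $u_+\ge0$, and all the forces of \cite{HJM},
continued by their tangents outside $[u_+,u_-]$.

In the second section we prove that a SW exists for all $\gamma>0$, with no
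restriction on $d$. In the third section we turn to its shape. We give explicit
conditions for and against monotonicity, and these meet exactly for weak
shocks. We also show that at strong friction the SW is unique among all SWs.
In the fourth section we prove that monotone SWs are stable. The continuum
approximation is not used anywhere.

\section{Existence of the shock wave}

We begin with the relations that every SW must obey. They are known
\cite{AP,James,HJM}, but we derive them in the form needed below. Let
$\Lambda(z)=\max(1-|z|,0)$, so that $(\Lambda*f)''=\Delta f$, where now
$\Delta f(z)=f(z+1)-2f(z)+f(z-1)$. Substituting (\ref{E:sw}) into
Eq.~(\ref{E:u}), we see that
\[
V^2d\,U+\gamma Vd\,\Lambda'*U-\Lambda*F(u_++dU)
\]
has zero second derivative. It is bounded, hence constant. Its limits at
$\pm\infty$ give the velocity found in \cite{HKM},
\begin{equation}
V^2=\frac{F(u_-)-F(u_+)}{u_--u_+}.
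\label{E:vel}
\end{equation}
Introduce
\[
\beta=\frac{\gamma}{V},\qquad g(U)=\frac{F(u_++dU)-F(u_+)}{V^2d}-U,\qquad
\Theta(z)=\tfrac12\operatorname{sgn}(z)\Lambda(z)^2 .
\]
Since $\Theta'=\delta-\Lambda$, we have $U-\Lambda*U=\Theta*U'$, and the
equation for the profile becomes
\begin{equation}
B*U'=\Lambda*g(U),\qquad B=\beta\Lambda+\Theta .
\label{E:prof}
\end{equation}
The function $g$ is convex and vanishes at $0$ and $1$. Therefore
\begin{equation}
g<0\ \text{ on }(0,1),\qquad g>0\ \text{ outside }[0,1],\qquad
\liminf_{|U|\to\infty}g(U)>0 .
\label{E:sign}
\end{equation}
Let $G'=g$ and $A=G(0)-G(1)>0$.

Equation (\ref{E:prof}) can also be written as $U=\Lambda*\sigma$, with
$\sigma=U+g(U)-\beta U'$. Differentiation gives
\[
U'=\Lambda'*(U+g(U))-\beta\Delta U,\qquad U''=\Delta(U+g(U))-\beta\Delta U'.
\]
Thus every solution in $H^1_{\rm loc}$ is of class $C^2$. If it has finite
limits at $\pm\infty$, then $U'$ and $U''$ tend to zero there, and $\sigma$ has
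the same limits as $U$. Moreover,
$U'(z)=\int_0^1[\sigma(z+\zeta)-\sigma(z-\zeta)]\,d\zeta$, so that
\[
\sigma U'=J',\qquad
J(z)=\int_0^1\!\!\int_{z-\zeta}^{z}\sigma(y)\sigma(y+\zeta)\,dy\,d\zeta .
\]
As $J(\pm\infty)=\frac12U(\pm\infty)^2$, integration yields the energy balance
\begin{equation}
\beta\int_\R U'^2\,dz=G(U(+\infty))-G(U(-\infty)).
\label{E:bal}
\end{equation}
For a SW the right-hand side equals $A>0$. Hence $V>0$, i.e., the wave
advances into the less dense phase. From now on $V$ is the positive root of
Eq.~(\ref{E:vel}).

We shall also need the transforms $\int(\cdot)e^{-\lambda z}dz$ of $\Lambda$
and $B$. They are the entire functions
\[
\ell(\lambda)=\frac{2\cosh\lambda-2}{\lambda^2},\qquad
b(\lambda)=\beta\ell+\frac{1-\ell}{\lambda}=\ell\,(\beta-\rho),
\]
where
\begin{equation}
\rho(\lambda)=\frac1\lambda-\frac{\lambda}{2\cosh\lambda-2}
=\frac{\lambda}{12}-\frac{\lambda^3}{240}+\dots
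\label{E:rho}
\end{equation}
The continuum approximation of \cite{HKM} amounts to dropping $\rho$. For real
$k$ the value
\[
\rho(ik)=ip(k),\qquad p(k)=\frac{k}{4\sin^2(k/2)}-\frac1k ,
\]
is purely imaginary. The existence proof rests on this fact.

\begin{theorem}
For every $\gamma>0$, Eq.~(\ref{E:u}) has a SW joining $u_-$ to $u_+$.
\label{T:ex}
\end{theorem}

We use the Leray--Schauder degree \cite{Deim} on a finite interval and then
let the interval grow, as is customary for reaction--diffusion fronts
\cite{BNS}. (For a different class of nonlocal equations, fronts have been
obtained topologically in \cite{BB}.) The new ingredient is a truncation that
keeps the balance (\ref{E:bal}) exact. It allows us to compute the degree on a
set where the a priori bound is automatic.

\begin{proof}
Let $M$ be the real Fourier multiplier on $L^2(\R)$ with symbol
$m(k)=1/(\beta-ip(k))$. We have $|m|\le1/\beta$, $m\neq0$ almost everywhere,
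and $\Re m=\beta|m|^2$. Thus $M$ is bounded and injective, and
\begin{equation}
B*Mf=\Lambda*f,\qquad \langle Mf,f\rangle=\beta\|Mf\|_2^2 .
\label{E:M}
\end{equation}
Fix $L>1$, let $\chi$ be the indicator function of $[-L,L]$, and consider in
$C[-L,L]$ the equation
\begin{equation}
U=\tfrac12+\tau\mathcal K(U),\qquad
\mathcal K(U)(z)=\int_0^zM[\chi g(U)](y)\,dy,\qquad 0\le\tau\le1 .
\label{E:fix}
\end{equation}
The map $\mathcal K$ is continuous and takes bounded sets into bounded sets of
$H^1(-L,L)$, so it is compact.

\emph{A priori bound.} Let $U$ solve Eq.~(\ref{E:fix}) with $\tau>0$, and
extend it to $\R$ by the same formula. Then $U'=\tau M[\chi g(U)]$, and
(\ref{E:M}) gives
\begin{equation}
\beta\int_\R U'^2\,dz=\tau\int_{-L}^Lg(U)U'\,dz
=\tau\left[G(U(L))-G(U(-L))\right].
\label{E:balL}
\end{equation}
The left-hand side is positive. Otherwise $U\equiv\frac12$ and
$g(\frac12)M\chi=0$, which is impossible. It follows that $U(-L)\ne U(L)$.

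Suppose that $U(-L)>U(L)$. Then the bracket in (\ref{E:balL}) is the integral
of $-g$ over the interval $[U(L),U(-L)]$, which by (\ref{E:sign}) is at most
$A$. Hence
\begin{equation}
\int_\R U'^2\,dz\le A/\beta,\qquad
\max_{[-L,L]}|U-\tfrac12|\le\sqrt{LA/\beta}.
\label{E:apr}
\end{equation}

\emph{Degree.} Let $\mathcal B$ be the open ball in $C[-L,L]$ with center
$\frac12$ and radius $R>\sqrt{LA/\beta}$, and put
\[
\Omega=\{U\in\mathcal B:\ U(-L)>U(L)\}.
\]
We have just shown that Eq.~(\ref{E:fix}) has no solution on $\partial\Omega$
for $0<\tau\le1$.

For small $\tau$, every solution in $\overline{\mathcal B}$ satisfies
$\max|U-\frac12|<\min(R,\frac12)$, because $\mathcal K$ is bounded on
$\overline{\mathcal B}$. The degree of $I-\frac12-\tau\mathcal K$ on
$\mathcal B$ therefore equals its value at $\tau=0$, which is $1$. Since $G$
decreases on $[0,1]$, Eq.~(\ref{E:balL}) shows that for small $\tau>0$ all these
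solutions lie in $\Omega$. By excision the degree on $\Omega$ is $1$, and by
homotopy invariance it is still $1$ at $\tau=1$.

We obtain a solution $U_L$ that obeys (\ref{E:apr}) and $U_L(0)=\frac12$. By
(\ref{E:M}), it satisfies Eq.~(\ref{E:prof}) for $|z|<L-1$.

\emph{The limit $L\to\infty$.} Along a subsequence, $U_L\to U$ locally
uniformly and $U_L'\to U'$ weakly in $L^2(\R)$. Both kernels in
Eq.~(\ref{E:prof}) have compact support, so $U$ solves this equation on $\R$,
with $U(0)=\frac12$.

Because $U'\in L^2$, both $B*U'(z)$ and the oscillation of $U$ on $[z-1,z+1]$
tend to zero as $|z|\to\infty$. By the mean value theorem,
$\Lambda*g(U)(z)=g(U(y))$ for some $y\in[z-1,z+1]$. Hence $g(U(y))\to0$, and by
(\ref{E:sign}) the distance from $U(z)$ to $\{0,1\}$ tends to zero. By
continuity, $U$ has limits in $\{0,1\}$ at both ends. It is not constant, so
Eq.~(\ref{E:bal}) gives $G(U(+\infty))>G(U(-\infty))$. This is possible only if
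$U(-\infty)=1$ and $U(+\infty)=0$.
\end{proof}

Convexity entered only through (\ref{E:sign}). The theorem therefore holds for
every continuous force for which (\ref{E:sign}) is true and (\ref{E:vel}) is
positive.

\section{Shape of the shock wave}

We measure the strength of the shock by the positive numbers
\[
\kappa_-=g'(1)=\frac{F'(u_-)}{V^2}-1,\qquad
\kappa_+=-g'(0)=1-\frac{F'(u_+)}{V^2},
\]
which compare $V$ with the two sound velocities. Put
$\kappa=\max(\kappa_-,\kappa_+)$, so that $|g'|\le\kappa$ on $[0,1]$. In the
TL, $\kappa_--\kappa_+=d\coth(d/2)-2>0$, and so
\begin{equation}
\kappa=\kappa_-=\frac{d}{1-e^{-d}}-1 .
\label{E:kap}
\end{equation}

Our basic condition is that, for some $\mu>0$,
\begin{equation}
|\beta-\rho(\lambda)|\ge\kappa/\mu\qquad\text{whenever }|\Re\lambda|\le\mu .
\label{E:gap}
\end{equation}
It plays the role of the spectral gap condition for inertial manifolds
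\cite{Mik}. Under it, the linearized profile equation shares a basic property
of scalar first-order equations.

\begin{lemma}
Assume (\ref{E:gap}). Let $Z\in C^1(\R)$ be bounded together with $Z'$, and let
$B*Z'=\Lambda*(qZ)$, where $q$ is measurable and $|q|\le\kappa$. If $Z$ vanishes
at one point, then $Z\equiv0$.
\label{L:zero}
\end{lemma}

\begin{proof}
We may take $Z(0)=0$. The function $b$ has no zeros in the strip
$|\Re\lambda|\le\mu$. Where $\ell\ne0$ this follows from (\ref{E:gap}), and
where $\ell=0$ we have $b=1/\lambda$. Also, $\lambda b(\lambda)\to1$ at
infinity in the strip.

Take a real $\varphi\in C_c^\infty(\R)$ with transform $\tilde\varphi$, and set
\[
\psi(z)=\frac1{2\pi i}\int_{\Re\lambda=c}
\frac{\tilde\varphi(\lambda)}{b(-\lambda)}\,e^{\lambda z}d\lambda,
\qquad |c|\le\mu .
\]
This does not depend on $c$, so $\psi=O(e^{-\mu|z|})$, and
$\int B(\zeta)\psi(z+\zeta)d\zeta=\varphi(z)$. Therefore
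\[
\int Z'\varphi=\int(B*Z')\,\psi=\int qZ\,(\Lambda*\psi).
\]
The transform of $\Lambda*\psi$ is
$\tilde\varphi(\lambda)/(\beta-\rho(-\lambda))$. Apply Plancherel's theorem on
the two lines $\Re\lambda=\pm\mu$ and add the results. With $w=1/\cosh2\mu z$,
this gives
\[
\int(\Lambda*\psi)^2w^{-1}\le(\mu/\kappa)^2\int\varphi^2w^{-1}.
\]
By the Cauchy--Schwarz inequality and the arbitrariness of $\varphi$,
\begin{equation}
\int wZ'^2\le\mu^2\int wZ^2 .
\label{E:up}
\end{equation}

On the other hand, $h=\mu\coth\mu z$ satisfies $(wh)'+wh^2=-\mu^2w(1+2w)$ for
$z\neq0$. Integrate by parts on each half-line. The boundary terms vanish
because $Z(0)=0$ and $Z$ is bounded, and we get
\[
0\le\int w(Z'-hZ)^2=\int wZ'^2-\mu^2\int w(1+2w)Z^2 .
\]
Together with (\ref{E:up}) this gives $\int w^2Z^2\le0$.
\end{proof}

\begin{lemma}
If (\ref{E:gap}) holds, there is a SW with $U'<0$ everywhere. Up to translation
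it is the only SW with $0\le U\le1$.
\label{L:mon}
\end{lemma}

\begin{proof}
Replace $g$ outside $[0,1]$ by its tangents at the end points, so that
$|g'|\le\kappa$ on $\R$. Theorem~\ref{T:ex} provides a SW for the modified
equation. The function $Z=U'$ satisfies Lemma~\ref{L:zero} with $q=g'(U)$, so it
never vanishes. Thus $U'<0$ and $0<U<1$, and $U$ solves the original equation.

Given two SWs with values in $[0,1]$, translate both to have the value
$\frac12$ at $z=0$. Lemma~\ref{L:zero} applies to their difference, with $q$
the difference quotient of $g$.
\end{proof}

To verify (\ref{E:gap}) we estimate $\rho$ at $\lambda=\xi+ik$, where
$|\xi|\le\mu\le\frac12$.

First let $|k|\le\pi$. The expansion
$(2\cosh\lambda-2)^{-1}=\sum_{j\in\mathbb Z}(\lambda-2\pi ij)^{-2}$ shows that,
for $|\lambda|<2\pi$,
\[
\rho(\lambda)=\sum_{j\ge0}(-1)^jc_j\lambda^{2j+1},\qquad
c_j=\frac{2(2j+1)}{(2\pi)^{2j+2}}\sum_{n\ge1}\frac1{n^{2j+2}}>0 .
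\]
Since $|\lambda|<3.2$, we get $|\rho'(\lambda)|\le p'(3.2)<0.4$. As
$\Re\rho(ik)=0$ and $c_0=\frac1{12}$, it follows that
\begin{equation}
|\Re\rho(\lambda)|\le0.4\,\mu,\qquad \rho'(ik)\ge\tfrac1{12}\qquad(|k|\le\pi).
\label{E:low}
\end{equation}

Now let $|k|\ge\pi$, with $\lambda$ not a pole of $\rho$, and put
$S=2\cosh\lambda-2$. Then
\[
|S|=2\cosh\xi-2\cos k\le4.256,\qquad
|\Im S|=2|\sinh\xi\,\sin k|\le2.085\,\mu|S|^{1/2}.
\]
Consequently $N=|\lambda/S|\ge0.738$ and $|\ell|\le0.432$, so that
$|\rho|=N|1-\ell|\ge0.568N>0.4$. From
$\Re\rho=\xi/|\lambda|^2-(\xi\Re S+k\Im S)/|S|^2$ we obtain
\[
|\Re\rho|\le\mu\left(\frac1{\pi^2}+\frac N\pi
+\frac{2.085}{\sqrt\pi}N^{3/2}\right)\le1.71\,\mu N^{3/2}\le4\mu|\rho|^{3/2}.
\]
Using $\min_{t\ge0}(t^4-ct^3)=-27c^4/256$, we arrive at
\begin{equation}
|\beta-\rho|^2\ge\beta^2-8\beta\mu|\rho|^{3/2}+|\rho|^2
\ge\beta^2-432(\beta\mu)^4\qquad(|k|\ge\pi).
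\label{E:high}
\end{equation}

Define the critical value
\begin{equation}
\beta_c(\kappa)=\min_{0<\mu\le3}\left[\frac\kappa\mu+\rho(\mu)\right].
\label{E:crit}
\end{equation}
Since $\rho>0$ on $(0,3]$, the minimum for small $\kappa$ is attained at a
point $\mu_c\sim\sqrt{12\kappa}$, and (\ref{E:rho}) gives
\begin{equation}
\beta_c(\kappa)=\sqrt{\kappa/3}\,\left[1-\tfrac3{10}\kappa+O(\kappa^2)\right].
\label{E:critexp}
\end{equation}

\begin{theorem}
\label{T:shape}
Let $\beta=\gamma/V$.
\begin{enumerate}
\item[(a)] For a shock of any strength, a strictly monotone SW exists if
\begin{equation}
\beta\ge\max\left(\sqrt{2\kappa},\,64\kappa^2\right).
\label{E:suff}
\end{equation}
\item[(b)] If $\beta<\min(\beta_c(\kappa_-),\frac16)$, then every SW takes
values outside $[0,1]$, and so none is monotone.
\item[(c)] There is an absolute constant $\kappa_0>0$ such that, for
$\kappa_+\le\kappa_-\le\kappa_0$, a monotone SW exists if and only if
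$\beta\ge\beta_c(\kappa_-)$.
\item[(d)] For all sufficiently large $\gamma$, the SW is unique up to
translation among all SWs.
\end{enumerate}
In (a) and (c) the monotone SW is unique up to translation.
\end{theorem}

\begin{proof}
(a) Condition (\ref{E:suff}) implies $\beta^3\ge128\kappa^3$, so
$\mu=3\kappa/(2\beta)$ is less than $\frac12$. With this $\mu$, condition
(\ref{E:gap}) reads $|\beta-\rho|\ge\frac23\beta$. For $|k|\le\pi$ it holds
because (\ref{E:low}) gives $|\Re\rho|\le0.6\kappa/\beta\le0.3\beta$. For
$|k|\ge\pi$ it holds because (\ref{E:high}) gives
\[
|\beta-\rho|^2\ge\beta^2-2187\kappa^4
\ge\left(1-\tfrac{2187}{4096}\right)\beta^2>\tfrac49\beta^2 .
\]
Lemma~\ref{L:mon} now applies.

(b) Suppose that $0\le U\le1$. Then $Y=1-U$ and $f=-g(U)$ are nonnegative, and
$B*Y'=\Lambda*f$. Put $D(\lambda)=\lambda(\beta-\rho(\lambda))$ for real
$\lambda$. We have $D\le0$ on $[-3,0]$, and $\beta<\beta_c(\kappa_-)$ means
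that $D<\kappa_-$ on $(0,3]$. Thus $D\le\kappa_--2\varepsilon$ on $[-3,3]$ for
some $\varepsilon>0$. Also $D(3)<0$, since $\rho(3)>\frac16$. After a
translation we may assume that $f\ge(\kappa_--\varepsilon)Y$ for $z\le1$.

Choose a smooth function $\nu(z)$ that equals $-3$ near $-\infty$, equals $3$
for $z\ge0$, and satisfies $0\le\nu'\le\eta$. The weight
$\omega(z)=\exp(-\int_0^z\nu)$ decays exponentially at both ends. Multiplying
the equation for $Y$ by $\omega$ and integrating by parts, we find
\begin{equation}
\int(f-QY)\,(\Lambda*\omega)\,dz=0,\qquad
Q(z)=\frac{\int B(\zeta)\,(\nu\omega)(z+\zeta)\,d\zeta}
{\int\Lambda(\zeta)\,\omega(z+\zeta)\,d\zeta}.
\label{E:test}
\end{equation}
The kernels are supported in $[-1,1]$. Hence $Q=D(\nu(z))+O(\eta)$ uniformly in
$z$, and $Q=D(3)<0$ for $z\ge1$. For small $\eta$ we have
$Q\le\kappa_--\varepsilon$ everywhere. Then $f-QY$ is nonnegative on $\R$ and
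positive for large $z$, which contradicts (\ref{E:test}).

(c) Here $\kappa=\kappa_-$. For small $\kappa$ we have $\beta_c<\frac16$, so
necessity follows from (b). Conversely, let $\beta\ge\beta_c$, and choose
$\mu\in(0,\mu_c]$ with $\beta=\kappa/\mu+\rho(\mu)$. Then $\mu=O(\sqrt\kappa)$
and $\beta\mu=\kappa+\mu\rho(\mu)=O(\kappa)$, uniformly in $\beta$.

For small $\kappa$ we have $8\beta\mu\le\sqrt{0.4}$. In the region $|k|\ge\pi$,
where $|\rho|>0.4$, the first inequality in (\ref{E:high}) then gives
$|\beta-\rho|\ge\beta\ge\kappa/\mu$.

Consider $|k|\le\pi$. On the rectangle $|\xi|\le\frac12$, $|k|\le\pi$, the
function $\Re\rho(\xi+ik)-\rho(\xi)$ is smooth, odd in $\xi$, even in $k$, and
zero at $k=0$. Its modulus is therefore at most $C|\xi|k^2$, with an absolute
constant $C$. For small $\mu$, (\ref{E:low}) and continuity give
$\Re\rho'\ge\frac1{24}$ for $|\xi|\le\mu$, $|k|\le\pi$. Hence
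$\rho(\xi)\le\rho(\mu)$ and $|\Im\rho|\ge|k|/24$. We conclude that
$\beta-\Re\rho\ge\kappa/\mu-C\mu k^2$, and
\[
|\beta-\rho|^2\ge(\kappa/\mu)^2-2C\kappa k^2+k^2/576\ge(\kappa/\mu)^2
\]
once $\kappa\le1/(1152C)$. Thus (\ref{E:gap}) holds and Lemma~\ref{L:mon}
applies.

(d) Let $U$ be any SW and put $W=\Lambda*U$. By (\ref{E:bal}) and
$\int\Theta^2=\frac1{10}$,
\[
|U-W|=|\Theta*U'|\le\epsilon,\qquad \epsilon=\sqrt{A/(10\beta)} .
\]
If $W$ leaves $[0,1]$, it attains the corresponding extremum, and $W'=0$ there.
At that point Jensen's inequality and Eq.~(\ref{E:prof}) give
$g(W)\le\Lambda*g(U)=U-W\le\epsilon$. As $g$ lies above its tangents at $0$ and
$1$, it follows that
\[
-\epsilon\,(1+1/\kappa_+)\le U\le1+\epsilon\,(1+1/\kappa_-).
\]
Let $\kappa^*$ be the maximum of $|g'|$ on this interval. If (\ref{E:suff})
holds with $\kappa^*$ in place of $\kappa$, then so does (\ref{E:gap}), and
Lemma~\ref{L:zero} applies to the difference of any two SWs. This is the case
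for large $\gamma$, since $\kappa^*\to\kappa$ as $\beta\to\infty$.
\end{proof}

By (\ref{E:kap}), part (c) applies to the TL for all sufficiently small $d$.
The critical friction is then exactly $\gamma_c=V\beta_c(\kappa)$. Its leading
term $V\sqrt{d/6}$ is the value predicted by the Korteweg--de Vries--Burgers
approximation, and the remaining terms of (\ref{E:critexp}) are lattice
corrections.

The constants in (\ref{E:suff}) are not optimal, but they reach the range
simulated in \cite{HKM}. For the densities of Fig.~2 of that paper,
$e^{u_+}=2$ and $e^{u_-}=2.5$, one has $V\approx1.497$ and
$\kappa\approx0.1157$. Condition (\ref{E:suff}) then holds for $\gamma\ge1.3$.

\section{Stability of the shock wave}

For the viscous gas equations, Matsumura and Nishihara \cite{MN} proved
stability of shocks by an energy estimate for integrated perturbations. The
restriction on the height of the shock was later removed for suitable
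viscosities \cite{MW,VY}, in \cite{VY} by means of an effective velocity that
includes the viscous term. We borrow these ideas. The point is that the
resulting identity survives discretization exactly, and requires nothing of the
profile except monotonicity.

Let $\bar u_n(t)=u_++dU(n-Vt)$ be a monotone SW, and let $X_n(t)$ be a
corresponding solution of Eq.~(\ref{E:x}). Assume that $F'(u_+)>0$, and that
$F$ is of class $C^2$, with $F''\le K$, on $[u_+-\delta,u_-+\delta]$ for some
$\delta>0$. For the TL this is always true. Write
\[
\phi_n=x_n-X_n,\qquad y_n=u_n-\bar u_n=\phi_{n-1}-\phi_n .
\]
We consider initial data of the form
\begin{equation}
\phi(0)\in\ell^2,\qquad \dot\phi_n(0)=P_n-P_{n+1},\qquad P\in\ell^2,
\label{E:data}
\end{equation}
where $\ell^2$ is the space of square summable sequences, with norm
$\|\cdot\|$. For example, one may displace finitely many particles and give
finitely many of them kicks with zero total momentum.

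With $h_n(0)=P_n-\gamma y_n(0)$, Eq.~(\ref{E:x}) is solved by the system
\begin{equation}
\begin{aligned}
\dot\phi_n&=(h_n+\gamma y_n)-(h_{n+1}+\gamma y_{n+1}),\\
\dot h_n&=F(\bar u_n+y_n)-F(\bar u_n),
\end{aligned}
\label{E:sys}
\end{equation}
as one sees by differentiating the first equation. The right-hand side is
locally Lipschitz on $\ell^2\times\ell^2$. There is thus a unique local
solution, and it continues as long as it stays bounded. Define
\[
E=\frac12\sum_n\left(\phi_n^2+\frac{h_n^2}{a_n}\right),\qquad
a_n(t)=F'(\bar u_n(t))\in[F'(u_+),F'(u_-)] .
\]

\begin{theorem}
Let the data (\ref{E:data}) satisfy
\begin{equation}
E(0)<\min\left(\frac{\delta^2}4,\ \frac{\gamma^2F'(u_+)}{2K^2}\right).
\label{E:basin}
\end{equation}
Then the solution exists for all $t\ge0$, $E(t)$ is nonincreasing, and
\[
\sup_n|x_n-X_n|+\|u-\bar u\|+\|\dot x-\dot X\|\to0\qquad(t\to\infty).
\]
\end{theorem}

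\begin{proof}
Write $\dot h_n=a_ny_n+R_n$. Summation by parts gives
$\sum\phi_n\dot\phi_n=-\sum(h_n+\gamma y_n)y_n$. The terms $h_ny_n$ therefore
cancel in $\dot E$, and
\begin{equation}
\dot E=-\gamma\sum_ny_n^2-\frac12\sum_n\frac{\dot a_n}{a_n^2}h_n^2
+\sum_n\frac{h_nR_n}{a_n}.
\label{E:en}
\end{equation}
The SW is monotone and $V>0$, so every bond is compressed monotonically in
time. Hence $\dot a_n=-VdF''(\bar u_n)U'\ge0$.

While $E$ obeys the bound (\ref{E:basin}), we have $|y_n|\le2\sqrt E<\delta$,
and so $|R_n|\le\frac12Ky_n^2$. Also
$|h_n|/a_n\le\sqrt{2E/F'(u_+)}\le\gamma/K$. Equation (\ref{E:en}) then gives
\[
\dot E\le-\tfrac12\gamma\|y\|^2 .
\]
The bound thus persists, the solution is global, and
$\int_0^\infty\|y\|^2dt\le2E(0)/\gamma$.

By (\ref{E:sys}), $\dot\phi$ and $\ddot\phi$ are bounded in $\ell^2$, and hence
so are $\dot y$ and $\ddot y$. It follows that $\|y\|\to0$, and then
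$\sup_n\phi_n^2\le2\|\phi\|\,\|y\|\to0$. Finally we use Landau's inequality
$\sup\|\dot f\|^2\le4\sup\|f\|\sup\|\ddot f\|$ on $[T,\infty)$. For $f=y$ it
gives $\|\dot y\|\to0$, so that $\|\ddot\phi\|\to0$ by (\ref{E:sys}). For
$f=\phi$ it then gives $\|\dot\phi\|\to0$.
\end{proof}

In the TL, the monotone SW is therefore stable for any height whenever
(\ref{E:suff}) holds. For weak shocks it is stable on the whole range
$\gamma\ge\gamma_c$, including the critical value.

\section{Conclusions}

We have shown that the steady SW of the dissipative TL is an exact solution of
the lattice equations for every pair of densities and every positive inner
friction. Strong friction is not needed, and the same is true for any convex
force law. The continuum approximation gives the right velocity, while the
shape is controlled by the function $\rho$, which that approximation omits.

A monotone SW exists above the explicit friction (\ref{E:suff}). For weak shocks
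the threshold is exactly (\ref{E:crit}). Every monotone SW of the TL attracts
the small perturbations (\ref{E:data}), with the explicit basin
(\ref{E:basin}).

Several questions are not settled here. We have not determined the exact
threshold for strong shocks. We have not treated perturbations with nonzero
momentum, which are expected to send a second wave in the opposite direction,
as in the simulations of \cite{HKM}. Nor have we proved uniqueness or stability
of the non-monotone SWs, whose existence follows from Theorems~\ref{T:ex} and
\ref{T:shape}(b). For these the second sum in Eq.~(\ref{E:en}) has terms of
both signs. Recent results on oscillatory Korteweg--de Vries--Burgers shocks
\cite{CEKS} may indicate how to handle them.

\end{document}
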